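\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{sect}{}[section]
\newtheorem{subsect}{}[sect]
\newcommand{\topic}[1]{\begin{sect}{\bf #1.}\addcontentsline{toc}{subsection}{#1}\end{sect}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ox}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent{\it Proof.\/} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Hopf Category State Sums without Symmetry Conditions,\\ and What They Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carter, Kauffman and Saito constructed an invariant of triangulated $4$-manifolds from the Crane--Yetter cocycles of the double of a finite group, assuming that the cocycles have certain symmetries. They asked when the symmetries hold and what the invariant measures.

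We construct the state sum with no symmetry assumption, for every exact factorization of a finite group and in every dimension $n\ge2$, and we evaluate it as a Dijkgraaf--Witten invariant. For $n\ge 3$ we prove that two closed connected oriented manifolds have the same state sums if and only if their profinite fundamental groups are isomorphic by a map preserving the fundamental class. In dimension $4$ we determine exactly which cocycles can be made symmetric: the only obstructions come from elements of order $2$ and $3$. We also give two $4$-manifolds that are separated by the new state sums but by no cocycle of any double.
\end{abstract}

\tableofcontents

\section{Introduction}

Kuperberg \cite{Ku} obtained invariants of $3$-manifolds from involutory Hopf algebras. Crane and Frenkel \cite{CF} proposed that Hopf categories should play the same role in dimension $4$, and Crane and Yetter \cite{CY} described categorifications of the Drinfeld double of a finite group by triples of cocycles $(\alpha,\phi,\beta)$. Carter, Kauffman and Saito \cite{CKS} placed these cocycles on the tetrahedra, triangles and edges of a triangulated $4$-manifold. Their main theorem asserts that the resulting partition function is an invariant when the cocycles satisfy a list of additional symmetries. They left open whether the symmetries are needed, which groups have cocycles satisfying them, what the invariant measures, and whether it is related to Donaldson theory.

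Most later work has used $2$-categories. Mackaay \cite{Ma} and Douglas and Reutter \cite{DR} defined state sums from spherical $2$-categories, and a further construction is given in \cite{CJLC}. Reutter \cite{Re} showed that oriented semisimple field theories do not detect exotic smooth structures in dimension $4$. Reutter and Schommer-Pries \cite{RSP} determined, under finiteness hypotheses on the manifolds, what the family of all finite path integral theories detects. On the algebraic side, Green \cite{Gr} and D\'ecoppet and Yu \cite{DY} showed that finite semisimple Hopf categories arise from exact factorizations $\Gamma=GH$ of finite groups together with $4$-cocycles of $\Gamma$ that are trivialized on both factors. The double is the case $\Gamma=G\rtimes G$.

Here we construct the state sum of \cite{CKS} for all of these data, without the symmetries and in every dimension, and we prove that it is a Dijkgraaf--Witten invariant of $\Gamma$. This identification is the expected one. Its $3$-dimensional counterpart for Kuperberg invariants follows from \cite{BW} and \cite{Na} by the Morita invariance of Turaev--Viro invariants. We know of no earlier proof in dimension $4$.

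Only special Dijkgraaf--Witten invariants occur in this way, since the class must vanish on both $G$ and $H$. The arguments of \cite{RSP} use all classes, so they do not decide how much the Hopf state sums detect. We show that nothing is lost: for $n\ge3$, every twisted Dijkgraaf--Witten invariant of every finite group can be recovered from a sequence of Hopf state sums. Consequently these sums measure exactly the profinite fundamental group together with its fundamental class. The doubles alone measure strictly less, even when the symmetries are dropped. Finally, we give a necessary and sufficient condition for a triple $(\alpha,\phi,\beta)$ to be cohomologous to a symmetric one.

Section~\ref{review} recalls the Dijkgraaf--Witten invariant. Section~\ref{tri} builds a cycle from a triangulation and its dual. The cocycles are described in Section~\ref{coc}. In Section~\ref{sum} we define the state sum and state the Main Theorem, whose two parts are proved in Sections~\ref{eval} and~\ref{meas}. Section~\ref{sym} treats the symmetry conditions, and Section~\ref{hopf} explains the relation to Hopf categories.

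\section{Finite gauge theory invariants}\label{review}

Manifolds are closed, connected, oriented and piecewise linear, of dimension $n\ge2$. Homology has integer coefficients unless others are shown. We use standard facts about the homology of groups from \cite{Br}. A group written as a subscript denotes coinvariants.

\topic{Standard complexes}
For a nonempty set $X$, let $C_p(X)$ be the free abelian group on $X^{p+1}$. The differential is the alternating sum of the maps that delete an entry. With the augmentation sending each point to $1$, the complex $C_*(X)$ is a resolution of $\Z$. If a group acts freely on $X$, it is a free resolution over that group.

We use the comparison theorem in the following form \cite[I.7]{Br}. Let $R$ be a nonnegative augmented complex of free $\Z\pi$-modules, and let $F$ be a resolution of $\Z$ by $\Z\pi$-modules. Then there is an equivariant chain map $R\to F$ preserving augmentations, and any two such maps are equivariantly homotopic.

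\topic{Dijkgraaf--Witten invariants}
Let $\pi=\pi_1(M)$, and let $c_M\in H_n(\pi)$ be the image of the fundamental class of $M$. Let $\Gamma$ be a finite group, $K$ a field in which $|\Gamma|$ is invertible, and $\omega\in H^n(\Gamma;K^\times)$. The invariant of \cite{DW} is
$$Z_{\Gamma,\omega}(M)=\frac1{|\Gamma|}\sum_{\rho\in\Hom(\pi,\Gamma)}\langle\omega,\rho_*c_M\rangle .$$

Write $\widehat\pi=\varprojlim\pi/U$ for the profinite completion, where $U$ runs over the normal subgroups of finite index. The images of $c_M$ define an element
$$\widehat c_M\in\varprojlim H_n(\pi/U),$$
the {\it profinite fundamental class}. An isomorphism of profinite completions induces an isomorphism of these inverse limits.

\section{Triangulations and dual cells}\label{tri}

\topic{Dual triangulations}
Let $\Phi$ be a combinatorial triangulation of $M$. For a $p$-simplex $\sigma$, let $\sigma^*$ be its closed dual cell, a ball of dimension $n-p$. The dual cells of a set of vertices intersect in $\sigma^*$ if these vertices span a simplex $\sigma$, and have empty intersection otherwise.

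\begin{subsect}{\bf Definition.}\rm\
A {\it dual triangulation} $\Phi^!$ is a triangulation of the $(n-1)$-skeleton of the dual complex in which every dual cell of dimension less than $n$ is a subcomplex. Let $V$ and $W$ be the vertex sets of $\Phi$ and $\Phi^!$, and put $W(\sigma)=W\cap\sigma^*$.
\end{subsect}

For $n=4$, these include the $3$-face triangulations of \cite{CKS}. Each $W(\sigma)$ is nonempty, and $W(\sigma')\subset W(\sigma)$ when $\sigma$ is a face of $\sigma'$.

Choose arbitrary total orders on $V$ and $W$. Each simplex is written as the increasing tuple of its vertices and is oriented accordingly. Orient $\sigma^*$ so that the orientation of $\sigma$ followed by that of $\sigma^*$ is the orientation of $M$. If $p\ge1$ and $\tau$ is an $(n-p)$-simplex of $\Phi^!$ in $\sigma^*$, let $\epsilon(\sigma,\tau)$ be $1$ when the orientations of $\tau$ and $\sigma^*$ agree, and $-1$ when they do not. Put
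$$d(\sigma)=\sum_\tau\epsilon(\sigma,\tau)\,\tau\ \in\ C_{n-p}(W(\sigma)).$$

\topic{The diagonal cycle}
The direct sum
$$R=\bigoplus_{\sigma\in\Phi}\sigma\ox C_*(W(\sigma))$$
is a subcomplex of $C_*(V)\ox C_*(W)$, with $\partial(\sigma\ox y)=\partial\sigma\ox y+(-1)^p\sigma\ox\partial y$. It is a complex attached to an incidence relation, in the spirit of Dowker \cite{Do}. Augmenting the second factor gives a chain map $e$ from $R$ to the simplicial chain complex of $\Phi$. The next lemma is the classical description of the diagonal by cells and dual cells.

\begin{subsect}{\bf Lemma.}\label{cycle}
There are chains $d(v)\in C_n(W(v))$, $v\in V$, such that
$z=\sum_{\sigma\in\Phi}\sigma\ox d(\sigma)$
is an $n$-cycle of $R$. Moreover, $e(z)$ is the fundamental cycle of $\Phi$.
\end{subsect}

\pf Let $[\sigma':\sigma]$ be the coefficient of $\sigma$ in $\partial\sigma'$. For $p=\dim\sigma\ge1$ we claim that
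\begin{equation}\label{bd}
\partial d(\sigma)=(-1)^{p+1}\sum_{\sigma'}[\sigma':\sigma]\,d(\sigma').
\end{equation}
The codimension one faces of $\sigma^*$ are the cells $\sigma'^*$ with $[\sigma':\sigma]\neq0$, so only the sign has to be checked. Let $\nu$ point out of $\sigma'$ along $\sigma$. Then $-\nu$ points out of $\sigma^*$ along $\sigma'^*$. Write $o$ for orientations, and let $\lambda$ be the incidence number of $\sigma'^*$ in $\sigma^*$. Then
\begin{align*}
o(M)&=\lambda\,\bigl(o(\sigma),-\nu,o(\sigma'^*)\bigr)
=(-1)^{p+1}\lambda\,\bigl(\nu,o(\sigma),o(\sigma'^*)\bigr)\\
&=(-1)^{p+1}\lambda\,[\sigma':\sigma]\,o(M),
\end{align*}
which proves (\ref{bd}).

For a vertex $v$, formula (\ref{bd}) and $\partial^2=0$ show that $\sum_{\sigma'}[\sigma':v]d(\sigma')$ is a cycle of $C_*(W(v))$. Its degree is $n-1\ge1$, so it is a boundary. We can therefore choose $d(v)$ so that (\ref{bd}) also holds for $p=0$.

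The coefficient of $\sigma$ in $\partial z$ is $\sum_{\sigma'}[\sigma':\sigma]d(\sigma')+(-1)^p\partial d(\sigma)$, which is zero. Only the $n$-simplices contribute to $e(z)$, and each appears with the sign of its orientation in $M$. \done

\section{Factorizations, cocycles, and symmetries}\label{coc}

\topic{Cocycles of a factorization}
An {\it exact factorization} is a finite group $\Gamma$ with subgroups $G,H$ such that $\Gamma=GH$ and $G\cap H=1$. Put
$$X=\Gamma/H,\qquad Y=\Gamma/G.$$
The actions of $G$ on $X$, of $H$ on $Y$, and of $\Gamma$ on $X\times Y$ are all simply transitive. Hence $F=C_*(X)\ox C_*(Y)$ is a free resolution of $\Z$ over $\Gamma$. Let $F'$ be the subcomplex formed by the bidegrees $(p,q)$ with $p=0$ or $q=0$, and let $D=F/F'$.

\begin{subsect}{\bf Definition.}\rm\
A {\it Hopf $n$-cocycle} is an $n$-cocycle $w$ of $\Hom_\Gamma(D,K^\times)$. Two Hopf cocycles are {\it cohomologous} if they are so in this complex. Pulling $w$ back to $F$ gives a class $[w]\in H^n(\Gamma;K^\times)$.
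\end{subsect}

This is the double complex of Kac \cite{Kac}; see also \cite{BSV,GM}. We need the following part of the Kac exact sequence.

\begin{subsect}{\bf Lemma (Kac).}\label{kac}
For $n\ge2$, a class in $H^n(\Gamma;K^\times)$ has the form $[w]$ for a Hopf cocycle $w$ if and only if its restrictions to $G$ and $H$ are trivial.
\end{subsect}

\pf In positive degrees, $F'$ is the direct sum of $C_*(X)\ox C_0(Y)$ and $C_0(X)\ox C_*(Y)$. These are induced from the free resolution $C_*(X)$ over $G$ and the free resolution $C_*(Y)$ over $H$. Thus the $n$th cohomology of $\Hom_\Gamma(F',K^\times)$ is $H^n(G;K^\times)\oplus H^n(H;K^\times)$, and the inclusion $F'\subset F$ induces the two restriction maps. Now use the long exact sequence of $0\to F'\to F\to D\to0$. \done

A Hopf cocycle consists of $\Gamma$-invariant functions $w_{p,q}$ on $X^{p+1}\times Y^{q+1}$, where $p+q=n$ and $p,q\ge1$. Every orbit contains exactly one point $(\xi_0,\dots,\xi_p;\eta_0,\dots,\eta_q)$ of the form
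\begin{equation}\label{coord}
\xi_i=(g_{i+1}\cdots g_p)^{-1}H,\qquad \eta_j=h_1\cdots h_j\,G\qquad(g_i\in G,\ h_j\in H).
\end{equation}
We denote the value at this point by $w(g_1,\dots,g_p;h_1,\dots,h_q)$.

\topic{The conditions in dimension $4$}
For $n=4$ put
\begin{equation}\label{dict}
\alpha=w_{3,1},\qquad\phi=w_{2,2}^{-1},\qquad\beta=w_{1,3}^{-1}.
\end{equation}
Let $\delta'$ and $\delta''$ be the coboundaries in the $X$ variables and in the $Y$ variables. The equation $\delta w=1$ becomes
\begin{equation}\label{four}
\delta'\alpha=1,\qquad\delta''\alpha\cdot\delta'\phi=1,\qquad\delta''\phi\cdot\delta'\beta=1,\qquad\delta''\beta=1.
\end{equation}

The {\it double} of $G$ is the factorization $\Gamma=H\rtimes G$, where $H$ is a second copy of $G$ with the conjugation action ${}^gh=ghg^{-1}$. Here $\delta''$ is the usual bar coboundary in the $h_j$. The operator $\delta'$ is the bar coboundary in the $g_i$, except that the face which drops the last $g_i$ also conjugates all the $h_j$ by it. For example, the two middle equations of (\ref{four}) read
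\begin{align*}
&\alpha(g,k,m;a)\,\alpha(g,k,m;b)\,\phi(k,m;a,b)\,\phi(g,km;a,b)\\
&\qquad\qquad=\alpha(g,k,m;ab)\,\phi(gk,m;a,b)\,\phi(g,k;{}^ma,{}^mb),\\
&\phi(g,k;a,b)\,\phi(g,k;ab,c)\,\beta(gk;a,b,c)\\
&\qquad\qquad=\phi(g,k;b,c)\,\phi(g,k;a,bc)\,\beta(k;a,b,c)\,\beta(g;{}^ka,{}^kb,{}^kc).
\end{align*}
So the Hopf $4$-cocycles of the double are exactly the Crane--Yetter cocycles of \cite[Section 5]{CKS}.

\begin{subsect}{\bf Definition (symmetric cocycles).}\label{symdef}\rm\
A Hopf $4$-cocycle is {\it symmetric} if each transposition of the $X$ variables inverts $\alpha$ and $\phi$, and each transposition of the $Y$ variables inverts $\phi$ and $\beta$.
\end{subsect}

For instance, transposing $\xi_0$ and $\xi_1$ gives $\alpha(g,k,m;h)=\alpha(g^{-1},gk,m;h)^{-1}$. For a double these are the symmetries of \cite[Section 5]{CKS}, which express invariance under reordering vertices. (In the arXiv version, the last relation for $\phi$ and the last relation for $\beta$ each have one argument that does not match the corresponding transposition. We treat these as misprints.) Symmetry is not assumed in what follows.

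\section{Colors, weights, and the state sum}\label{sum}

Fix an exact factorization $\Gamma=GH$, a field $K$ in which $|\Gamma|$ is invertible, and a Hopf $n$-cocycle $w$.

\topic{Colors}
A {\it flag} is a pair $(v,x)$ with $v\in V$ and $x\in W(v)$.

\begin{subsect}{\bf Definition.}\rm\
A {\it state} assigns an element $g(v,v';x)\in G$ to each pair of flags $(v,x),(v',x)$, and an element $h(v;x,x')\in H$ to each pair of flags $(v,x),(v,x')$. The following rules are required whenever their terms are defined:
\begin{align}
g(v,v';x)\,g(v',v'';x)&=g(v,v'';x),\label{s1}\\
h(v;x,x')\,h(v;x',x'')&=h(v;x,x''),\label{s2}\\
g(v,v';x)\,h(v';x,x')&=h(v;x,x')\,g(v,v';x').\label{s3}
\end{align}
\end{subsect}

Dual cells are connected, and for $n\ge3$ the sphere $\partial v^*$ is simply connected. So for $n\geq 3$ it is equivalent to give $h$ only along the edges of $\Phi^!$, to impose (\ref{s2}) on its triangles, and to impose (\ref{s3}) on its edges.

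\topic{Weights and the partition function}

\begin{subsect}{\bf Definition.}\rm\
Let $\sigma=(v_0,\dots,v_p)$ be a simplex of $\Phi$ with $1\le p\le n-1$, and let $q=n-p$. The {\it weight} of $\sigma$ in a state $S$ is
$$B(\sigma)=\prod_{\tau=(x_0,\dots,x_q)\subset\sigma^*}w(g_1,\dots,g_p;h_1,\dots,h_q)^{\epsilon(\sigma,\tau)},$$
where $\tau$ runs over the $q$-simplices of $\Phi^!$ in $\sigma^*$, and
$$g_i=g(v_{i-1},v_i;x_0),\qquad h_j=h(v_p;x_{j-1},x_j).$$
The {\it partition function} is
$$\psi_w=|G|^{-|V|}\,|H|^{-|W|}\sum_S\ \prod_{1\le\dim\sigma\le n-1}B(\sigma).$$
\end{subsect}

\begin{subsect}{\bf Remark (the case of a double).}\rm\
For a double, (\ref{s3}) says that $g(v,v';x)$ is independent of $x$ and conjugates $h(v';x,x')$ to $h(v;x,x')$. Color an edge $vv'$ and a dual edge $xx'$ by the pair $(g(v,v';x),h(v';x,x'))$. The rules above then become the two local rules of \cite[Section 6]{CKS}. For $n=4$, a tetrahedron receives one factor $\alpha$, a triangle receives a factor $\phi$ for each triangle of its dual polygon, and an edge receives a factor $\beta$ for each tetrahedron of its dual polyhedron.

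This is the state sum of \cite{CKS}, subject to two points. First, colors are listed there from the last vertex of a simplex to the first. Reversal changes the orientation of a $p$-simplex by $+,-,-$ for $p=3,2,1$, which matches the exponents in (\ref{dict}). Some of the signs attached to dual cells are only indicated in \cite{CKS}, and we take them to be the intersection signs of Section~\ref{tri}.

Second, the factor $|G|^{-2|V|}$ printed in the arXiv version must be replaced by $|G|^{-|V|-|W|}$. Indeed, by Lemma~\ref{states} below, $S^4$ has $|G|^{|V|+|W|-2}$ states. If $\Phi^!$ has no added vertices, then $|W|$ is the number of $4$-simplices, and a $(2\rightleftharpoons4)$-move changes this number while preserving $|V|$.
\end{subsect}

\begin{subsect}{\bf Main Theorem.}\label{main}

{\rm(1)} Let $n\ge2$. For every exact factorization $\Gamma=GH$ and every Hopf $n$-cocycle $w$,
$$\psi_w=Z_{\Gamma,[w]}(M).$$
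Thus $\psi_w=\psi_w(M)$ does not depend on $\Phi$, on $\Phi^!$, or on the orders of their vertices. It is an invariant of the oriented homotopy type of $M$.

{\rm(2)} Let $n\ge3$ and $K=\C$. For two $n$-manifolds $M$ and $M'$ the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $\psi_w(M)=\psi_w(M')$ for all exact factorizations and all Hopf cocycles $w$.
\item[{\rm(b)}] The same holds for the factorizations in which $H$ is abelian and normal.
\item[{\rm(c)}] $Z_{Q,\theta}(M)=Z_{Q,\theta}(M')$ for all finite groups $Q$ and all $\theta\in H^n(Q;\C^\times)$.
\item[{\rm(d)}] There is an isomorphism $\widehat{\pi_1(M)}\cong\widehat{\pi_1(M')}$ that takes $\widehat c_M$ to $\widehat c_{M'}$.
\end{itemize}
\end{subsect}

Part (1) is proved in Section~\ref{eval} and part (2) in Section~\ref{meas}.

\section{On the evaluation of the state sum}\label{eval}

We count the states and then compute the weight of each one. No moves on triangulations are needed.

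\topic{Counting states}
Lift $\Phi$ and $\Phi^!$ to the universal cover $\widetilde M$, and denote the vertex sets by $\widetilde V$ and $\widetilde W$. The group $\pi$ acts freely on both. Closed dual cells are balls, so they lift homeomorphically. It follows that each configuration of flags in (\ref{s1})--(\ref{s3}) has a lift, unique up to the action of $\pi$. Hence states on $M$ are the same as $\pi$-invariant states on $\widetilde M$. Fix a flag $(v_\circ,x_\circ)$ of $\widetilde M$.

\begin{subsect}{\bf Lemma.}\label{states}
States correspond bijectively to triples $(\rho,\xi,\eta)$, where $\rho\in\Hom(\pi,\Gamma)$ and $\xi:\widetilde V\to X$, $\eta:\widetilde W\to Y$ are $\rho$-equivariant maps with $\xi(v_\circ)=H$ and $\eta(x_\circ)=G$. In particular, each $\rho$ belongs to exactly $|G|^{|V|-1}|H|^{|W|-1}$ states.
\end{subsect}

\pf Suppose a triple is given. For a flag $(v,x)$ of $\widetilde M$, let $\gamma(v,x)$ be the unique element of $\Gamma$ such that
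\begin{equation}\label{gam}
\gamma(v,x)H=\xi(v),\qquad\gamma(v,x)G=\eta(x).
\end{equation}
Then $\gamma(v_\circ,x_\circ)=1$ and $\gamma(av,ax)=\rho(a)\gamma(v,x)$ for $a\in\pi$. The elements
\begin{equation}\label{pot}
g(v,v';x)=\gamma(v,x)^{-1}\gamma(v',x),\qquad h(v;x,x')=\gamma(v,x)^{-1}\gamma(v,x')
\end{equation}
lie in $G$ and $H$ respectively. They are $\pi$-invariant and satisfy (\ref{s1})--(\ref{s3}).

Conversely, suppose a state is given. We solve (\ref{pot}) for $\gamma$. By (\ref{s2}), for each $v\in\widetilde V$ there is a function $k_v:\widetilde W(v)\to H$ with $h(v;x,x')=k_v(x)^{-1}k_v(x')$. For an edge $vv'$ put
$$u(v,v')=k_v(x)\,g(v,v';x)\,k_{v'}(x)^{-1},\qquad x\in\widetilde W(vv').$$
By (\ref{s3}) this does not depend on $x$. Taking $x$ in the dual cell of a triangle and using (\ref{s1}), we get $u(v,v')u(v',v'')=u(v,v'')$. Since $\widetilde M$ is simply connected, there is a function $\lambda:\widetilde V\to\Gamma$ with $u(v,v')=\lambda(v)^{-1}\lambda(v')$. Then $\gamma(v,x)=\lambda(v)k_v(x)$ solves (\ref{pot}).

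Every solution of (\ref{pot}) has this form. Since $\widetilde M$ is connected, the solution is therefore unique up to left multiplication by a constant. Normalize it by $\gamma(v_\circ,x_\circ)=1$. For $a\in\pi$ the function $\gamma(av,ax)$ is another solution, so it equals $\rho(a)\gamma(v,x)$ for a unique $\rho(a)\in\Gamma$, and $\rho$ is a homomorphism. By (\ref{pot}), the formulas (\ref{gam}) define maps $\xi$ and $\eta$, which are equivariant. The two constructions are inverse to each other.

An equivariant map is specified freely on one point of each $\pi$-orbit. Since $|X|=|G|$ and $|Y|=|H|$, the count follows. \done

\topic{The weight of a state}

\begin{subsect}{\bf Lemma.}\label{weight}
For the state corresponding to $(\rho,\xi,\eta)$, we have
$\prod_\sigma B(\sigma)=\langle[w],\rho_*c_M\rangle$.
\end{subsect}

\pf Form the complex $\widetilde R$ of Section~\ref{tri} on $\widetilde M$, ordering the vertices of each simplex as in its image in $M$. This is an augmented complex of free $\Z\pi$-modules, and $\widetilde R_\pi=R$. Applying $\xi$ and $\eta$ to the entries of tuples gives a $\rho$-equivariant chain map $f:\widetilde R\to F$ that preserves augmentations. It induces $\bar f:R\to F_\Gamma$.

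Take $\sigma=(v_0,\dots,v_p)$ and $\tau=(x_0,\dots,x_q)\subset\sigma^*$ in $\widetilde M$, and put $\gamma_0=\gamma(v_p,x_0)$. With $g_i$ and $h_j$ as in the definition of $B(\sigma)$, equations (\ref{gam}) and (\ref{pot}) give
$$\xi(v_i)=\gamma_0(g_{i+1}\cdots g_p)^{-1}H,\qquad\eta(x_j)=\gamma_0h_1\cdots h_jG.$$
By (\ref{coord}), $w(f(\sigma\ox\tau))=w(g_1,\dots,g_p;h_1,\dots,h_q)$. Also, $w$ is trivial in bidegrees $(n,0)$ and $(0,n)$. Therefore
$$\prod_\sigma B(\sigma)=w(\bar f(z)),$$
where $z$ is the cycle of Lemma~\ref{cycle}.

Choose a $\rho$-equivariant chain map $f'$ from the simplicial chains of $\widetilde M$ to $F$ that preserves augmentations. On coinvariants it induces the composite $H_*(M)\to H_*(\pi)\to H_*(\Gamma)$. By the comparison theorem, $f$ and $f'e$ are equivariantly homotopic. Since $e(z)$ is the fundamental cycle, $\bar f(z)$ represents $\rho_*c_M$. \done

\noindent{\it Proof of Theorem~\ref{main}\,{\rm(1)}.} By Lemmas~\ref{states} and~\ref{weight},
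$$\psi_w=\frac{|G|^{|V|-1}|H|^{|W|-1}}{|G|^{|V|}|H|^{|W|}}\sum_\rho\langle[w],\rho_*c_M\rangle=Z_{\Gamma,[w]}(M).$$
\done

\section{On what the state sums measure}\label{meas}

From now on $K=\C$.

\topic{Recovering arbitrary twists}
The idea is to write an arbitrary class as a bilinear expression in a class $b$ of degree one. We then translate $b$ by new variables and sum over them. This multiplies the original phase by a positive number. The class $b$ is the Berstein--Schwarz class reduced modulo $|Q|$, and its universality is a known form of dimension shifting \cite{DrR}.

\begin{subsect}{\bf Lemma.}\label{moments}
Let $n\ge3$, let $Q$ be a finite group, and let $\theta\in H^n(Q;\C^\times)$. There are a finite $Q$-module $A$ and, for each $k\ge1$, a Hopf $n$-cocycle $w_k$ of the factorization
$$\Gamma_k=A^{2k}\rtimes Q,\qquad G=Q,\qquad H=A^{2k},$$
such that for every $n$-manifold $M$
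\begin{equation}\label{mom}
|\Gamma_k|\,\psi_{w_k}(M)=\sum_{f\in\Hom(\pi,Q)}\bigl(r_f\,\langle\theta,f_*c_M\rangle\bigr)^k.
\end{equation}
Here the $r_f$ are positive integers that depend on $M$ and $f$ but not on $k$.
\end{subsect}

\pf Let $N=|Q|$, and embed $\Z/N$ in $\C^\times$ by $j\mapsto\zeta^j$, where $\zeta$ is a primitive $N$th root of unity. Since $N$ annihilates $\theta$, this class comes from $H^n(Q;\Z/N)$. Represent a preimage by a normalized homogeneous cocycle $\vartheta:Q^{n+1}\to\Z/N$. Thus $\vartheta$ is $Q$-invariant and vanishes when two adjacent entries coincide. Extend $\vartheta$ multilinearly to the group ring $(\Z/N)[Q]$. Let $\varepsilon$ be the augmentation of this ring, and let $A=\ker\varepsilon$.

Define equivariant homogeneous cochains
$$b(q_0,q_1)=q_1-q_0\in A,\qquad \nu(q_2,\dots,q_n)=\vartheta(-,-,q_2,\dots,q_n)\in\Hom(A\ox A,\Z/N).$$
Clearly $b$ is a $1$-cocycle. The multilinear form of $\delta\vartheta=0$ is
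$$\sum_{i=0}^{n+1}(-1)^i\varepsilon(y_i)\,\vartheta(y_0,\dots,\widehat{y_i},\dots,y_{n+1})=0.$$
Take $y_0,y_1\in A$ and the other $y_i$ in $Q$. The first two terms vanish, and the remaining terms say that $\nu$ is an $(n-2)$-cocycle.

For any group $\Pi$ with a homomorphism to $Q$, and any $x,y\in H^1(\Pi;A)$, define
$$\mu(x,y)=x\smile y\smile\nu\ \in\ H^n(\Pi;\Z/N),$$
using the evaluation pairing on coefficients. We omit pullbacks from the notation. The operation $\mu$ is biadditive and natural in $\Pi$. By the Alexander--Whitney formula and the normalization of $\vartheta$,
$$(b\smile b\smile\nu)(q_0,\dots,q_n)=\vartheta(q_1-q_0,\,q_2-q_1,\,q_2,\dots,q_n)=\vartheta(q_0,\dots,q_n).$$
So $\mu(b,b)=[\vartheta]$.

The $2k$ coordinate maps $a_1,a_1',\dots,a_k,a_k':\Gamma_k\to A$ are crossed homomorphisms. Set
$$\omega_k=\sum_{i=1}^k\bigl(\mu(b,b)-\mu(b-a_i,\,b-a_i')\bigr)\ \in\ H^n(\Gamma_k;\Z/N).$$
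On $Q$ the maps $a_i$ and $a_i'$ vanish, so $\omega_k$ restricts to zero. On $A^{2k}$ the class of $\nu$ vanishes, because it has positive degree and is pulled back through the trivial group. So $\omega_k$ restricts to zero there as well. By Lemma~\ref{kac}, the image of $\omega_k$ in $H^n(\Gamma_k;\C^\times)$ is $[w_k]$ for some Hopf cocycle $w_k$.

We compute $\psi_{w_k}(M)$ by Theorem~\ref{main}\,(1). Fix $f:\pi\to Q$, and let $T_f$ be the group of crossed homomorphisms $\pi\to A$ for the action through $f$. It is finite because $\pi$ is finitely generated. Homomorphisms $\pi\to\Gamma_k$ lifting $f$ correspond to elements of $T_f^{2k}$, whose entries are the pullbacks of the $a_i$ and $a_i'$.

Consider the biadditive form $L(x,y)=\langle\mu(x,y),c_M\rangle\in\Z/N$ on $T_f$. The map $x\mapsto b-x$ is a bijection of $T_f$. So the lifts of $f$ contribute
$$\Bigl(\zeta^{L(b,b)}\sum_{x,y\in T_f}\zeta^{-L(x,y)}\Bigr)^k$$
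to $|\Gamma_k|\psi_{w_k}(M)$. The first factor is $\langle\theta,f_*c_M\rangle$. By orthogonality of characters, the inner sum is
$$r_f=|T_f|\cdot\bigl|\{x\in T_f: L(x,y)=0\mbox{ for all }y\}\bigr|,$$
which is a positive integer. \done

\topic{Profinite fundamental classes}
The next lemma is a counting argument of a familiar kind. Without the fundamental class it is in \cite{DFPR,Fu}. Versions with a bordism or homology class appear in \cite{RSP,SW}.

\begin{subsect}{\bf Lemma.}\label{prof}
Conditions {\rm(c)} and {\rm(d)} of Theorem~\ref{main} are equivalent.
\end{subsect}

\pf Homomorphisms $f$ from $\pi$ to a finite group are the same as continuous homomorphisms from $\widehat\pi$, and $f_*c_M$ is the image of $\widehat c_M$. So (d) implies (c).

Assume (c). For a finite group $Q$ and $y\in H_n(Q)$, let $\hom_M(Q,y)$ be the number of homomorphisms $f:\pi\to Q$ with $f_*c_M=y$. Let $\mathrm{epi}_M(Q,y)$ be the number of these that are surjective. The group $H^n(Q;\C^\times)$ is the character group of the finite group $H_n(Q)$, so Fourier inversion gives $\hom_M=\hom_{M'}$. Sorting homomorphisms by their images gives
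$$\hom_M(Q,y)=\sum_{Q_1\le Q}\ \ \sum_{y_1\in H_n(Q_1),\ y_1\mapsto y}\mathrm{epi}_M(Q_1,y_1).$$
By induction on $|Q|$ we obtain $\mathrm{epi}_M=\mathrm{epi}_{M'}$.

Let $P_j$ be the quotient of $\pi$ by the intersection of its normal subgroups of index at most $j$. It is finite because $\pi$ is finitely generated. Let $c_j\in H_n(P_j)$ be the image of $c_M$, and define $P_j'$ and $c_j'$ in the same way for $M'$.

Since $\mathrm{epi}_M(P_j',c_j')=\mathrm{epi}_{M'}(P_j',c_j')>0$, some surjection $\pi\to P_j'$ takes $c_M$ to $c_j'$. It factors through $P_j$, because the normal subgroups of index at most $j$ in $P_j'$ intersect trivially. Exchanging $M$ and $M'$ shows that $|P_j|=|P_j'|$. Hence the finite set $I_j$ of isomorphisms $(P_j,c_j)\to(P_j',c_j')$ is nonempty. Each element of $I_{j+1}$ induces an element of $I_j$. An inverse limit of nonempty finite sets is nonempty, and any element of $\varprojlim I_j$ gives (d). \done

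\noindent{\it Proof of Theorem~\ref{main}\,{\rm(2)}.} Part (1) shows that (c) implies (a), and (a) contains (b). By Lemma~\ref{prof}, it remains to deduce (c) from (b).

Fix $Q$ and $\theta$. By (b) and (\ref{mom}), the finite multisets of nonzero complex numbers $r_f\langle\theta,f_*c\rangle$ attached to $M$ and to $M'$ have the same $k$th power sums for all $k\ge1$. By the Vandermonde determinant, the two multisets are equal. Divide each member by its absolute value. Since $r_f>0$ and $\langle\theta,f_*c\rangle$ is a root of unity, the multisets of the numbers $\langle\theta,f_*c\rangle$ also agree. Their sums are $|Q|\,Z_{Q,\theta}(M)$ and $|Q|\,Z_{Q,\theta}(M')$. \done

\topic{Consequences in dimension $4$}
We use two known facts about closed connected oriented smooth $4$-manifolds; see \cite{Kr} and \cite[Section 2]{KPT}. First, for a finitely presented group $\pi$, every element of $H_4(\pi)$ is $c_M$ for some $M$ with fundamental group $\pi$. Second, by Kreck's theorem, $M$ and $M'$ become orientation-preservingly diffeomorphic after connected sums with copies of $\pm\mathbb{CP}^2$ if and only if $(\pi_1(M),c_M)\cong(\pi_1(M'),c_{M'})$. Here the numbers of summands on the two sides may differ. The second fact and the Main Theorem give the following.

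\begin{subsect}{\bf Corollary.}
Two smooth $4$-manifolds with finite fundamental groups have the same values of all $\psi_w$ if and only if they become orientation-preservingly diffeomorphic after connected sums with copies of $\pm\mathbb{CP}^2$.
\end{subsect}

Doubles are not enough for this conclusion.

\begin{subsect}{\bf Proposition.}\label{sep}
There are smooth $4$-manifolds $M_0$ and $M_1$ such that $\psi_w(M_0)=\psi_w(M_1)$ for every Hopf cocycle of the double of every finite group, while $\psi_w(M_0)\ne\psi_w(M_1)$ for a Hopf cocycle of a factorization with $|G|=7$ and $|H|=21$.
\end{subsect}

\pf Let $T=(\Z/7)^2$ and $\pi=T\rtimes\Z/3$, where the generator of $\Z/3$ acts by multiplication by $2$. As the orders are coprime,
$$H_j(\pi)=H_j(T)_{\Z/3}\oplus H_j(\Z/3)\qquad(j>0).$$
Multiplication by $2$ acts on $H_{2i-1}(\Z/7)$ by $2^i$. By the K\"unneth formula it acts on $H_1(T)$ by $2$, on $H_2(T)$ by $4$, and on $H_4(T)\cong(\Z/7)^2$ by $8\equiv1$. Thus
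$$H_1(\pi)=\Z/3,\qquad H_2(\pi)=0,\qquad H_4(\pi)=(\Z/7)^2.$$
Choose $M_0$ and $M_1$ with fundamental group $\pi$ such that $c_{M_0}=0$ and $c_{M_1}\ne0$.

By the K\"unneth formula, $H_4(\pi\times\pi)$ is the direct sum of the two copies of $H_4(\pi)$ and a group annihilated by $3$. So for $c\in H_4(\pi)$, the diagonal image of $c$ is the sum of its images in the two factors. For any finite group $G$ and homomorphisms $f,f':\pi\to G$, it follows that $(f,f')_*c=(f,1)_*c+(1,f')_*c$. Applying this also to the pair $(f',f')$ gives
\begin{equation}\label{prim}
(f,f')_*c=(f,1)_*c-(f',1)_*c+(f',f')_*c\quad\mbox{in }H_4(G\times G).
\end{equation}
The map $(h,g)\mapsto(hg,g)$ identifies the double $H\rtimes G$ with $G\times G$. It takes $H$ to $G\times1$ and $G$ to the diagonal. The class of a Hopf cocycle is trivial on both subgroups, hence on each term on the right of (\ref{prim}). Therefore
$$\psi_w(M_0)=\psi_w(M_1)=|\Hom(\pi,G)|^2/|G|^2.$$

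Now take $\Gamma=\pi$. Let $G$ be the first factor of $T$, and let $H$ be generated by the second factor and $\Z/3$. Then $H_4(G)=H_4(H)=0$. By Lemma~\ref{kac}, every class in $H^4(\Gamma;\C^\times)$ comes from a Hopf cocycle. Choose $w$ with $\langle[w],c_{M_1}\rangle\ne1$. Then $147\,\psi_w(M_0)=|\Hom(\pi,\pi)|$. On the other hand, $147\,\psi_w(M_1)$ is a sum of $|\Hom(\pi,\pi)|$ roots of unity, and the term belonging to the identity map is not $1$. So its real part is strictly smaller. \done

\section{On the symmetry conditions}\label{sym}

In this section $n=4$. We determine which cocycles satisfy the hypothesis of \cite{CKS} up to a coboundary.

\topic{The criterion}

\begin{subsect}{\bf Theorem.}\label{crit}
A Hopf $4$-cocycle $(\alpha,\phi,\beta)$ of $\Gamma=GH$ is cohomologous to a symmetric one if and only if the following hold for $\ell=2$ and $\ell=3$:
\begin{align}
\prod_{i=0}^{\ell-1}\alpha(t,t^i,t;h)&=1&&\mbox{for all $t\in G$ of order $\ell$ and $h\in H$ with $h^{-1}th\in G$},\label{c1}\\
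\prod_{i=0}^{\ell-1}\beta(g;t,t^i,t)&=1&&\mbox{for all $t\in H$ of order $\ell$ and $g\in G$ with $gtg^{-1}\in H$}.\label{c2}
\end{align}
In particular, this is always so when $|\Gamma|$ is prime to $6$.
\end{subsect}

For a double, the restriction in (\ref{c1}) says that $t$ and $h$ commute, and the restriction in (\ref{c2}) is vacuous.

Symmetric cocycles of a single group were studied by Staic \cite{St} and Pirashvili \cite{Pi}. The use of a spectral sequence of stabilizers below follows \cite{Pi}.

\topic{Lens cycles}
Let $t\in\Gamma$ have order $\ell\in\{2,3\}$, and let $P=\langle t\rangle$. If $P$ acts freely on $X$, put
$$L_t(\xi)=\sum_{i=0}^{\ell-1}(\xi,\,t\xi,\,t^{i+1}\xi,\,t^{i+2}\xi)\in C_3(X).$$
In $C_*(X)_P$ this is the image of the bar cycle $\sum_i[t|t^i|t]$. It generates $H_3(P)=\Z/\ell$, and its class is independent of $\xi$.

If $t$ fixes $\eta_0,\eta_1\in Y$, then $P$ acts freely on $X$, and $L_t(\xi)\ox(\eta_0,\eta_1)$ is a $4$-cycle of $D_P$. Similarly, if $t$ fixes $\xi_0,\xi_1\in X$, we have a cycle $(\xi_0,\xi_1)\ox L_t(\eta)$. We call these {\it lens cycles}. Their classes have order dividing $\ell$. Let $J\subset H_4(D_\Gamma)$ be the subgroup generated by the images of all lens cycles.

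In a cycle of the first kind, we can translate so that $\eta_0=G$, and then choose $\xi=H$. Writing $\eta_1=hG$, we see from (\ref{coord}) that the value of $w$ on this cycle is the product in (\ref{c1}). In the same way, cycles of the second kind give the inverses of the products in (\ref{c2}). So (\ref{c1}) and (\ref{c2}) say exactly that $w$ is trivial on $J$.

\begin{subsect}{\bf Lemma.}\label{lens}
If $P\le\Gamma$ has order $2$ or $3$, then $H_4(D_P)$ is generated by lens cycles.
\end{subsect}

\pf Since $P$ has prime order and acts freely on $X\times Y$, it acts freely on one factor, say $X$. Put $C_{\ge1}(Y)=C_*(Y)/C_0(Y)$. Its only homology is in degree $1$, and $\partial$ identifies this with $I=\ker(C_0(Y)\to\Z)$. There is an exact sequence of complexes of free $\Z P$-modules
$$0\to C_0(X)\ox C_{\ge1}(Y)\to C_*(X)\ox C_{\ge1}(Y)\to D\to0.$$
The coinvariants of the first complex form a sum of copies of $C_{\ge1}(Y)$, and so have no homology in degrees $3$ and $4$. Hence $H_4(D_P)\cong H_3(P;I)$. Under this isomorphism $L_t(\xi)\ox(\eta_0,\eta_1)$ corresponds, up to sign, to $L_t(\xi)\ox(\eta_1-\eta_0)$.

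If $P$ acts freely on $Y$, then $H_3(P;I)\cong H_4(P)=0$. Otherwise choose a fixed point $\eta_0$. The elements $\eta-\eta_0$ with $\eta\ne\eta_0$ form a basis of $I$ that is permuted by $P$. Free orbits contribute nothing to $H_3(P;I)$. Each fixed basis element contributes a copy of $H_3(P)$, generated by a lens cycle. \done

\topic{Alternating chains}
Let $\Lambda_*(X)$ be the oriented chain complex of the full simplex with vertex set $X$. There is an equivariant chain map $C_*(X)\to\Lambda_*(X)$ that sends a tuple to the corresponding oriented simplex, or to zero if the tuple has a repeated entry. Both complexes resolve $\Z$, and they agree in degree $0$. So the induced map $C_{\ge1}(X)\to\Lambda_{\ge1}(X)$ is a quasi-isomorphism. All the groups involved are free abelian, and therefore
$$D\longrightarrow\overline D=\Lambda_{\ge1}(X)\ox\Lambda_{\ge1}(Y)$$
is also a quasi-isomorphism. Every invariant $4$-cocycle of $\overline D$ pulls back to a symmetric Hopf cocycle.

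\begin{subsect}{\bf Lemma.}\label{ker}
The kernel of $\kappa:H_4(D_\Gamma)\to H_4(\overline D_\Gamma)$ is contained in $J$.
\end{subsect}

\pf By Lemma~\ref{lens}, it is enough to show that each element of the kernel is a sum of elements coming from subgroups of order $2$ or $3$.

Since $D$ is free and quasi-isomorphic to $\overline D$, each subgroup $P\le\Gamma$ has a spectral sequence
$$E^1_{s,j}(P)=H_j(P;\overline D_s)\ \Longrightarrow\ H_{s+j}(D_P),$$
natural for inclusions of subgroups \cite[VII.5]{Br}. For $P=\Gamma$, its edge map in degree $4$ is $\kappa$. We have $\overline D_s=0$ for $s<2$, so $\ker\kappa$ is an extension of $E^\infty_{3,1}(\Gamma)$ by $E^\infty_{2,2}(\Gamma)$.

The group $\overline D_s$ has a basis of oriented cells $a\times b$, where $a\subset X$ and $b\subset Y$ each have at least two elements and $|a|+|b|=s+2$. The cells are squares for $s=2$ and triangular prisms for $s=3$. The stabilizer $S$ of a cell acts freely on its set of vertices $a\times b$. By Shapiro's lemma, $E^1_{s,j}(\Gamma)$ is the sum over orbits of cells of the groups $H_j(S;\Z_\chi)$, where $\chi$ is the orientation character.

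For a square, $S$ is a subgroup of the group $\Z/2\times\Z/2$ generated by the reflections of its two factors. For a prism, $|S|$ divides $6$. Recall that, for the sign module $\Z^-$, the group $H_j(\Z/2;\Z^-)$ is $\Z/2$ for even $j$ and zero for odd $j$.

\smallskip
{\it Step 1. The group $E^1_{2,2}(\Gamma)$ is generated by the images of the $E^1_{2,2}(P)$ with $|P|=2$.}
Only a square with $|S|=4$ needs attention. In that case $\Z_\chi=\Z^-\ox\Z^-$. Writing $H_j^-$ for $H_j(\Z/2;\Z^-)$, the K\"unneth formula gives
$$H_2(S;\Z_\chi)=(H_2^-\ox H_0^-)\oplus(H_0^-\ox H_2^-).$$
The two summands are the images of the homology of the two factors of $S$.

\smallskip
{\it Step 2. Every $d^1$-cycle in $E^1_{3,1}(\Gamma)$ is a sum of images of $d^1$-cycles in groups $E^1_{3,1}(P)$ with $|P|\in\{2,3\}$.}
The group $E^1_{3,1}(\Gamma)$ is annihilated by $6$, and we treat its two primary parts separately. Each is generated by images from Sylow subgroups of the stabilizers of prisms. A group $P$ of order $3$ acts freely on squares, so $E^1_{2,1}(P)=0$ and every element of $E^1_{3,1}(P)$ is a cycle. This settles the $3$-primary part.

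Let $P=\langle t\rangle$ have order $2$ and stabilize a prism. Then $H_1(P;\Z_\chi)=0$ unless $t$ preserves the orientation of the prism, so assume that it does. The involution $t$ fixes a vertex of the triangle factor. By freeness, it must exchange the ends of the interval factor. Since it preserves orientation, it also exchanges the other two vertices of the triangle.

The boundary of the prism in $\overline D$ consists of its three squares. The element $t$ exchanges two of them and acts on the third by a half-turn. Call the third square the {\it base}. Let $y\in E^1_{3,1}(P)$ generate the summand $H_1(P)=\Z/2$ belonging to the prism. Then $d^1y$ generates the summand $H_1(P)$ of $E^1_{2,1}(P)$ belonging to the base.

Let $S$ be the stabilizer of the base in $\Gamma$. We claim that $H_1(P)\to H_1(S;\Z_\chi)$ is an isomorphism. This is clear if $S=P$. Otherwise $|S|=4$ and $P=\ker\chi$, and the K\"unneth formula gives $H_1(S;\Z_\chi)=\mathrm{Tor}(\Z/2,\Z/2)=\Z/2$. Consider the exact sequence
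$$0\to\Z\to\Z[S/P]\to\Z_\chi\to0.$$
Its first map induces multiplication by $2$ on $H_0=\Z$, which is injective. So $H_1(P)\to H_1(S;\Z_\chi)$ is onto, and the claim follows.

Now write a $2$-primary cycle of $E^1_{3,1}(\Gamma)$ as a sum of images of such elements $y$. By the claim, each $\Gamma$-orbit of squares occurs an even number of times among their bases. Pair off the terms accordingly. Translating a prism and conjugating its involution does not change the image of $y$. So we may assume that the two terms $y,y'$ of a pair have the same base. They then have the same involution $t$, since an element of $\Gamma$ is determined by its effect on one vertex of the base. Thus $y+y'$ lies in a single group $E^1_{3,1}(P)$, and $d^1(y+y')=0$ there. This completes Step 2.

\smallskip
Since $\overline D_s=0$ for $s<2$, all elements of $E^1_{2,2}(P)$ and all $d^1$-cycles in $E^1_{3,1}(P)$ are permanent cycles. Take an element of $\ker\kappa$. By Step 2, we can subtract elements coming from subgroups of order $2$ and $3$ so that its image in $E^\infty_{3,1}(\Gamma)$ becomes zero. The remainder lies in the image of $E^1_{2,2}(\Gamma)$, and Step 1 applies to it. \done

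\noindent{\it Proof of Theorem~\ref{crit}.} Since $\C^\times$ is divisible, the functor $\Hom(-,\C^\times)$ is exact. So cohomology classes of Hopf cocycles are the characters of $H_4(D_\Gamma)$, and likewise for $\overline D$.

If $w$ is trivial on $J$, then by Lemma~\ref{ker} its character descends to the image of $\kappa$. It then extends to $H_4(\overline D_\Gamma)$. Hence $w$ is cohomologous to the pullback of a cocycle of $\overline D$, which is symmetric.

Conversely, let $w$ be symmetric. For $\ell=2$, the two terms of $L_t(\xi)$ are $(\xi,t\xi,t\xi,\xi)$ and $(\xi,t\xi,\xi,t\xi)$. Applying $t$ to the second and transposing its first two entries gives the first. So their contributions to $w$ cancel. For $\ell=3$, each term of $L_t(\xi)$ has a repeated entry and therefore contributes $\pm1$. The total value is also a cube root of unity, so it is $1$. Lens cycles of the second kind are treated in the same way. Thus $w$ is trivial on $J$, and so is every cocycle cohomologous to it. \done

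\topic{Examples}

\begin{subsect}{\bf Corollary.}\label{cyc}
The double of $\Z/m$ has $m^2$ cohomology classes of Hopf $4$-cocycles. Exactly $(m/\gcd(m,6))^2$ of them contain a symmetric cocycle.
\end{subsect}

\pf Here $\Gamma=G\times H$, and $D_\Gamma$ is the tensor product of two bar complexes with their degree zero terms removed. Hence
$$H_4(D_\Gamma)=\bigl(H_3(G)\ox H_1(H)\bigr)\oplus\bigl(H_1(G)\ox H_3(H)\bigr)\cong(\Z/m)^2.$$
If $\ell$ divides $m$, the inclusion $\Z/\ell\subset\Z/m$ is injective on $H_3$. So $J$ is the sum of the subgroups of order $\gcd(m,6)$ in the two summands. Now apply Theorem~\ref{crit}. \done

\begin{subsect}{\bf Example.}\rm\
For the double of $\Z/2=\{0,1\}$, take $\alpha(g,k,m;h)=(-1)^{gkmh}$ and $\phi=\beta=1$. This is a Hopf cocycle, and the Main Theorem gives
$$\psi_w(M)=\frac14\sum_{x,y\in H^1(M;\Z/2)}(-1)^{\langle x^3y,[M]\rangle}.$$
On $S^1\times\mathbb{RP}^3$, exactly two of the four classes $x$ satisfy $x^3=0$. By Poincar\'e duality, $\psi_w(S^1\times\mathbb{RP}^3)=2$.

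By Corollary~\ref{cyc}, every symmetric cocycle of this double is a coboundary, and so gives the value $4$. For any double, the value $|G|^{-2}$ on $S^4$ determines $|G|$. Hence $\psi_w$ is not the invariant of a symmetric cocycle of any double.
\end{subsect}

\section{Relation to Hopf categories}\label{hopf}

This section explains the choice of data; nothing in it is used in the proofs.

Green \cite{Gr} showed that finite semisimple Hopf categories correspond to fusion $2$-categories with a fiber $2$-functor. D\'ecoppet and Yu \cite{DY} classified the latter over an algebraically closed field of characteristic zero. A fusion $2$-category admits a fiber $2$-functor exactly when it is the group-theoretical $2$-category built from a finite group $\Gamma$, a $4$-cocycle $\omega$, and a trivialization of $\omega$ on a subgroup $G$, where $G$ belongs to an exact factorization $\Gamma=GH$ and $\omega|_H$ is a coboundary.

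By Lemma~\ref{kac}, the classes $\omega$ in this classification are exactly the classes $[w]$ of Hopf $4$-cocycles. So the Main Theorem covers every factorization and every class that occurs for a finite semisimple Hopf category. In the examples of \cite{CY}, $\alpha$ is the associator, $\beta$ is the coassociator, and $\phi$ is the compatibility isomorphism between product and coproduct.

Mackaay \cite{Ma} conjectured that the Crane--Frenkel invariant of a Hopf category equals the state sum of its $2$-category of representations. A related Morita duality of state sums is conjectured in \cite{CJLC}. We do not prove these conjectures. Theorem~\ref{main}\,(1) computes the Hopf side, in the cocycle formulation of \cite{CKS}.

\section{Concluding remarks}

The symmetries assumed in \cite{CKS} are unnecessary for invariance, and Theorem~\ref{crit} describes exactly the cocycles that they exclude. Each state sum $\psi_w$ is a homotopy invariant, and it equals $1/|\Gamma|$ on every simply connected manifold. It therefore cannot recover the Donaldson invariants. Taken together, the state sums determine the profinite fundamental group with its fundamental class, and they depend on nothing else.

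Two questions are left open. By Proposition~\ref{sep}, the doubles define a strictly coarser equivalence relation on $4$-manifolds; what is it? Does Theorem~\ref{main}\,(2) remain true in dimension $4$ if all factorizations are allowed but only symmetric cocycles are used?

\end{document}
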